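\documentclass{article}
\usepackage{amsmath,amssymb}
\title{\bf A scalar proof of the theorem of Noumi and Yamada\\
on birational Weyl group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\proof}{\par\medskip\noindent{\it Proof\/}:\ \ }
\newcommand{\qed}{\hfill Q.E.D.\par\medskip}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\tr}{\tilde r}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}
\maketitle

\section*{Introduction}

This note gives a short proof that the geometric $R$-matrices acting on
the rows and on the columns of a matrix generate two commuting affine
Weyl groups.

In \cite{NY}, Noumi and Yamada lift several algorithms for tableaux to
subtraction-free birational maps. Their paper culminates in Theorem~4.2,
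which gives an action of a product $\widetilde W^m\times\widetilde W_n$
of extended affine Weyl groups on $m\times n$ matrices, depending on two
parameters $p,q$. We take this as its main theorem, and restate it in
full as Theorem~\ref{thm:main} below.

For $p=q=1$, Yamada \cite{Y} checked the relations of each group by
direct computation, and Kajiwara, Noumi and Yamada \cite{KNY} proved
that the two groups commute. The proofs in \cite{KNY} and \cite{NY} have
two stages. The first classifies the factorizations of a product of
matrices with a spectral parameter, by eigenvectors or by residues. The
second describes the reflections again, as gauge transformations.
Etingof \cite{E} gave a direct proof for $p=q=1$, replacing one by
geometric crystals \cite{BK}. For the braid relation he passes to
projective coordinates and inverts the two partial maps of the
$R$-matrix. For the commutativity he computes the composite map
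explicitly. There are also approaches by local moves of networks
\cite{LP} and by cluster mutations \cite{MOT}. The relations of one
family have further been proved for non-commuting variables \cite{DN},
and through polymer partition functions \cite{EK}.

\medskip
Our purpose is to derive the whole theorem from the uniqueness of the
quasi-periodic solution of one scalar recurrence,
$$
a_jh_j-b_jh_{j-1}=1 .
$$
Here $a,b$ are the reciprocals of two adjacent rows. The reflection
subtracts $1/h_j$ from $a_j$ and adds it to $b_{j+1}$, and it preserves
$a_jb_j$. The braid relation and the commutativity then come from the
same step: eliminate one unknown between two linear equations, and
observe that the resulting coefficients are invariant. The proof needs
no Lax matrix, no factorization theorem, no inversion of partial maps
and no expansion of a composite map. It quotes no outside result.

Several ingredients are known. The recurrence and the additive form of
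the reflection are in \cite[(31), (32)]{KNY} and in the proof of
\cite[Lemma 4.4]{NY}. The invariance of the operator in
\eqref{eq:second} is the discrete Toda equation, and Etingof uses a
second order operator in a similar role in \cite[Section 5]{E}.
Lemma~\ref{lem:inv} has counterparts in \cite[(36)]{KNY},
\cite[Section 6]{E} and \cite[Lemma 4.10]{NY}. We recall that Doliwa and
Noumi \cite{DN} also follow the action of the reflections on auxiliary
sequences such as $h$. We have not compared their computation with ours
line by line, and claim no priority for that idea. What this note
contributes is the way the two relations are concluded. The braid
relation is reduced to the invariance of a single sequence. The
commutativity is reduced to the fact that, on all entries but two, each
reflection adds a quantity which the other fixes.

The last section is a supplement, independent of the main proof. It
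proves the formulas of \cite{NY} for the tropical RSK correspondence and
its inverse. The argument there is that of \cite{NY}, shortened by a
standard observation from \cite{FZ}, and we do not claim that it is new.

\medskip\noindent
{\sl Notes:}\ \ As in \cite{NY}, ``tropical'' means subtraction-free
rational; the usual word today is ``geometric''. Transformations are
composed as field automorphisms, so that $rs(f)=r(s(f))$.

\tableofcontents

\section{Preliminaries}

In this section we solve the recurrence of the Introduction. We fix a
field $\BK$, an element $p\in\BK^\ast$ and an integer $n\ge2$.

\subsection{Quasi-periodic sequences}

Consider sequences $f=(f_j)_{j\in\BZ}$ with terms in an extension field
of $\BK$. Arithmetic operations and automorphisms are applied to them
term by term. We write
$$
f^-_j=f_{j-1},\qquad N(f)=f_1\cdots f_n,
$$
and say that $f$ has {\em degree} $d\in\BZ$ if $f_{j+n}=p^df_j$ for all
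$j$. A pair $(a,b)$ of sequences of degree $1$ with nonzero terms is
called {\em generic} if $N(a)/N(b)\notin\BK$.

\begin{lemma}\label{lem:unique}
Let $(a,b)$ be generic. If $f$ has degree $d$ and $af=bf^-$, then $f=0$.
\end{lemma}
\proof
Going through one period gives $N(a)f_n=N(b)f_0$. Since $f_n=p^df_0$,
genericity forces $f_0=0$, and then all terms vanish.
\qed

\subsection{Solution of the recurrence}

For a generic pair $(a,b)$, put $x=1/a$, $y=1/b$ and
$$
P_j=\sum_{t=1}^n y_{j+1}\cdots y_{j+t}\,x_{j+t}\cdots x_{j+n},\qquad
\Delta_j=p^{-1}y_{j+1}\cdots y_{j+n}-x_{j+1}\cdots x_{j+n}.
$$
Then $P_{j+n}=p^{-n-1}P_j$ and $\Delta_{j-1}=p\Delta_j\ne0$.

\begin{lemma}\label{lem:h}
The sequence $h=P/\Delta$ is the unique solution of degree $-1$ of
\begin{equation}\label{eq:h}
ah-bh^-=1 .
\end{equation}
\end{lemma}
\proof
Fix $j$ and set $T_t=y_j\cdots y_{j+t}\,x_{j+t}\cdots x_{j+n}$. Then
$$
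y_jP_j-p^{-1}x_jP_{j-1}=\sum_{t=1}^nT_t-\sum_{t=0}^{n-1}T_t
=T_n-T_0=x_jy_j\Delta_j .
$$
Division by $x_jy_j\Delta_j$ gives \eqref{eq:h}. Uniqueness follows from
Lemma~\ref{lem:unique}.
\qed

\section{Birational Weyl group actions}

In this section we state and prove the main theorem. Let $m,n\ge2$ and
$\BK=\BQ(p,q)$. Let $\BK(x)$ be the field of rational functions in the
variables $x^i_j$ $(1\le i\le m,\ 1\le j\le n)$.

\subsection{The two groups and their generators}

The group $\widetilde W^m$ has generators $r_k$ $(k\in\BZ/m\BZ)$ and
$\omega$, with the relations
\begin{gather*}
r_k^2=1,\qquad r_kr_{k+1}r_k=r_{k+1}r_kr_{k+1},\qquad
\omega r_k=r_{k+1}\omega,\\
r_kr_{k'}=r_{k'}r_k\quad(k'\ne k,k\pm1).
\end{gather*}
As usual in type $A^{(1)}_1$, the braid relation is omitted when $m=2$
(see Remark~\ref{rem:faithful}). The group $\widetilde W_n$ is defined
likewise, with generators $s_l$ $(l\in\BZ/n\BZ)$ and $\pi$.

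Extend the variables to all $i,j\in\BZ$ by $x^{i+m}_j=q^{-1}x^i_j$ and
$x^i_{j+n}=p^{-1}x^i_j$, and put
\begin{align*}
P^i_j&=\sum_{t=1}^n x^{i+1}_{j+1}\cdots x^{i+1}_{j+t}\,
x^i_{j+t}\cdots x^i_{j+n},\\
Q^i_j&=\sum_{t=1}^m x^{i+1}_{j+1}\cdots x^{i+t}_{j+1}\,
x^{i+t}_j\cdots x^{i+m}_j .
\end{align*}
Define $\omega(x^i_j)=x^{i+1}_j$, $\pi(x^i_j)=x^i_{j+1}$ and
\begin{align*}
r_k(x^i_j)&=p\,x^{i+1}_j\frac{P^i_j}{P^i_{j-1}},&
r_k(x^{i+1}_j)&=p^{-1}x^i_j\frac{P^i_{j-1}}{P^i_j}
&&(i\equiv k \bmod m),\\
s_l(x^i_j)&=q\,x^i_{j+1}\frac{Q^i_j}{Q^{i-1}_j},&
s_l(x^i_{j+1})&=q^{-1}x^i_j\frac{Q^{i-1}_j}{Q^i_j}
&&(j\equiv l \bmod n).
\end{align*}
The remaining rows are fixed by $r_k$, and the remaining columns by
$s_l$. The ratios of $P$'s and of $Q$'s are periodic in both indices, so
these formulas respect the extension to $\BZ\times\BZ$.

\begin{theorem}[{\cite[Theorem 4.2]{NY}}]\label{thm:main}
These formulas define $\BK$-automorphisms of $\BK(x)$, which give an
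action of $\widetilde W^m\times\widetilde W_n$. In particular, each of
$r_0,\ldots,r_{m-1},\omega$ commutes with each of
$s_0,\ldots,s_{n-1},\pi$.
\end{theorem}

The shifts $\omega$ and $\pi$ are commuting automorphisms. Shifting the
indices in the definitions gives
$$
\omega r_k=r_{k+1}\omega,\quad \pi r_k=r_k\pi,\quad
\pi s_l=s_{l+1}\pi,\quad \omega s_l=s_l\omega .
$$
For $k'\ne k,k\pm1$, the maps $r_k$ and $r_{k'}$ involve disjoint pairs
of rows, so they commute. Transposition, together with
$m\leftrightarrow n$ and $p\leftrightarrow q$, exchanges the two
families. It therefore remains to show that $r_1$ is an involutive
automorphism, that $r_1r_2r_1=r_2r_1r_2$ for $m\ge3$, and that
$r_1s_1=s_1r_1$. These are proved in the next three subsections.

\subsection{The additive form and the relation $r_1^2=1$}

Put $a^i_j=1/x^i_j$. Any two rows $a^i,a^{i'}$ with
$i\not\equiv i' \bmod m$ form a generic pair. Write $a=a^1$, $b=a^2$ and
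$r=r_1$, and let $h$ be the solution of \eqref{eq:h}. By
Lemma~\ref{lem:h}, its terms are nonzero and
$h_j/h_{j-1}=pP^1_j/P^1_{j-1}$. The definition of $r$ and equation
\eqref{eq:h} thus give
\begin{equation}\label{eq:r}
r(a)=b\,\frac{h^-}{h}=a-\frac1h,\qquad
r(b)=a\,\frac{h}{h^-}=b+\frac1{h^-}.
\end{equation}

Call these sequences $a',b'$. They form a generic pair, since
$N(a')=pN(b)$ and $N(b')=p^{-1}N(a)$. Moreover
$$
a'(-h)-b'(-h)^-=-bh^-+ah=1,
$$
so the sequence which Lemma~\ref{lem:h} attaches to $(a',b')$ is $-h$.
By the additive form of \eqref{eq:r}, the same substitution takes
$(a',b')$ back to $(a,b)$. Hence the $mn$ elements $r(x^i_j)$ generate
$\BK(x)$, so $r$ is an automorphism, and $r^2=1$.

We also read off from \eqref{eq:r} that
\begin{equation}\label{eq:toda}
r\ \mbox{ fixes }\ ab\ \mbox{ and }\ a^-+b .
\end{equation}

\subsection{First elimination: the braid relation}

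Let $m\ge3$, and write $c=a^3$ and $\tr=r_2$. Then $r$ fixes $c$ and
$\tr$ fixes $a$. Let $g$ be the solution of degree $-1$ of $bg-cg^-=1$,
so that $\tr(b)=cg^-/g$. Put
$$
F=g\,\tr(h).
$$
Applying $\tr$ to $ah-bh^-=1$ and to $r(a)=bh^-/h$, we get
\begin{equation}\label{eq:F}
aF-cF^-=g,\qquad \tr r(a)=c\,\frac{F^-}{F}.
\end{equation}
Now eliminate $g$ from $bg-cg^-=1$:
\begin{equation}\label{eq:second}
ab\,F-c\,(a^-+b)\,F^-+cc^-F^{--}=1 .
\end{equation}
By \eqref{eq:toda}, $r$ fixes the coefficients of this equation. So
$D=r(F)-F$, which has degree $-2$, solves the homogeneous equation. In
other words, $E=aD-cD^-$ satisfies $bE=cE^-$. Lemma~\ref{lem:unique}
gives first $E=0$ and then $D=0$. Thus $r$ fixes $F$, and by
\eqref{eq:F},
$$
r\tr r(a)=\tr r(a).
$$

This identity, together with $\tr(a)=a$ and $r^2=\tr^2=1$, shows that
$r$ and $\tr$ permute the three sequences
$$
a,\qquad r(a),\qquad \tr r(a)
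$$
as the transpositions $(1\,2)$ and $(2\,3)$. Hence $r\tr r$ and
$\tr r\tr$ agree on $a$ and on $r(a)$. They then agree on
$h=1/(a-r(a))$, on $b=(ah-1)/h^-$, and on $c$, because both fix $abc$.
Both fix the rows $a^4,\ldots,a^m$. Therefore $r\tr r=\tr r\tr$.

\subsection{Second elimination: the commutativity}

Write $s=s_1$. By the transpose of \eqref{eq:toda}, $s$ fixes $a_1a_2$,
$b_1b_2$ and $a_1+b_2$.

\begin{lemma}\label{lem:inv}
The automorphism $s$ fixes $h_0$ and $h_2,\ldots,h_n$.
\end{lemma}
\proof
Eliminate $h_1$ from the equations \eqref{eq:h} with $1\le j\le n$. What
remains is
$$
a_1a_2\,h_2-b_1b_2\,h_0=a_1+b_2,\qquad
a_jh_j-b_jh_{j-1}=1\quad(3\le j\le n),
$$
and $s$ fixes all the coefficients. So $f=s(h)-h$ satisfies
$a_1a_2f_2=b_1b_2f_0$ and $a_jf_j=b_jf_{j-1}$ $(3\le j\le n)$. This
gives $N(a)f_n=N(b)f_0$, while $f_n=p^{-1}f_0$. Hence $f_0=0$, and then
$f_2=\cdots=f_n=0$.
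\qed

Let $z=a^i_j$ $(1\le i\le m,\ 1\le j\le n)$ be any entry other than
$a^1_1=a_1$ and $a^2_2=b_2$. By \eqref{eq:r}, the increment $r(z)-z$ is
either $0$ or $\pm1/h_t$ with $t\in\{0,2,\ldots,n\}$. So it is fixed by
$s$. The two excluded positions are stable under transposition, so
$s(z)-z$ is likewise fixed by $r$. Therefore
$$
sr(z)=r(z)+s(z)-z=rs(z).
$$

Two entries are left. Since $s$ fixes both $a_1a_2$ and
$r(a_1a_2)=b_1b_2h_0/h_2$, the maps $sr$ and $rs$ agree on $a_1a_2$.
They agree on $a_2$, hence on $a_1$. Both fix $a_1+b_2$, so they also
agree on $b_2$. Thus $rs=sr$, and Theorem~\ref{thm:main} is proved.
\qed

\begin{remark}\rm
The proof is valid without change for any field $\BK$ and any
$p,q\in\BK^\ast$, in particular for $p=q=1$. The sequence $h$ involves a
subtraction, but the generators do not. So the relations pass to the
piecewise linear maps obtained by replacing $(\times,/,+)$ with
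$(+,-,\max)$.
\end{remark}

\begin{remark}\label{rem:faithful}\rm
For $\BK=\BQ(p,q)$ the action is faithful. Indeed, the elements $N(a^i)$
$(i\in\BZ)$ are distinct modulo powers of $p$, because
$N(a^{i+m})=q^nN(a^i)$. The group $\widetilde W_n$ fixes their classes.
The group $\widetilde W^m$ permutes them through its standard faithful
action on $\BZ$, in which $\omega$ adds $1$ and $r_k$ exchanges $i$ and
$i+1$ for all $i\equiv k$. The same argument applies to the columns. In
particular, $r_0r_1$ has infinite order when $m=2$, so the braid
relation has to be omitted in that case.
\end{remark}

\section{Tropical RSK correspondence}

In this supplementary section we prove Theorems 2.4, 3.2, 3.5 and 3.8 of
\cite{NY}. The path formula for the tableau is due to Kirillov \cite{K}.

\subsection{Matrices and path sums}

Paths in the $m\times n$ rectangle take steps $(i,j)\to(i-1,j)$ or
$(i,j)\to(i,j+1)$. Given a matrix $X=(x^i_j)$, the weight of a path, or
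of a family of disjoint paths, is the product of the entries at its
vertices. We use the Lindstr\"om--Gessel--Viennot lemma \cite{L,GV} in
the following form. Suppose that every family of $e$ vertex-disjoint
paths from $A_1,\ldots,A_e$ to $B_1,\ldots,B_e$ joins $A_t$ to $B_t$ for
each $t$. Then the total weight of these families is the determinant
whose $(t,t')$ entry is the total weight of the paths $A_t\to B_{t'}$.
In each use below, the hypothesis holds by planarity.

Let $\varphi(X)^i_j$ be the total weight of the paths $(i,1)\to(1,j)$.
For a matrix $\Phi$, let $\tau^i_j(\Phi)$ be the minor of size
$\min\{i,j\}$ on consecutive rows and columns with lower right corner
$(i,j)$. Put $\tau^0_j=\tau^i_0=1$.

\begin{theorem}\label{thm:phi}
The map $\varphi$ is an isomorphism from the variety of matrices with
all entries nonzero onto that of matrices with all $\tau^i_j\ne0$. Its
inverse is given by
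$x^i_j=\tau^i_j\tau^{i-1}_{j-1}/(\tau^{i-1}_j\tau^i_{j-1})$.
\end{theorem}
\proof
A single family contributes to $\tau^i_j(\varphi(X))$, and it fills the
upper left $i\times j$ rectangle. So
$\tau^i_j(\varphi(X))=\prod_{\alpha\le i,\,\beta\le j}x^\alpha_\beta$,
and the stated formula recovers $X$. Conversely, given $\Phi$, define
$X$ by that formula. Then $\Phi$ and $\varphi(X)$ have the same
$\tau^i_j$. Now $\tau^i_j(\Phi)$ is $\tau^{i-1}_{j-1}(\Phi)\,\Phi^i_j$
plus a polynomial in entries of smaller index sum. Induction on $i+j$
gives $\Phi=\varphi(X)$.
\qed

From now on the $x^i_j$ are indeterminates. Let $\sigma^i_j$ be the
total weight of the families of disjoint paths
$$
(m-i+t,1)\to(1,n-j+t)\qquad(1\le t\le\min\{i,j\}),
$$
with $\sigma^0_j=\sigma^i_0=1$. Define $Y$ by
$y^i_j=\sigma^i_j\sigma^{i-1}_{j-1}/(\sigma^{i-1}_j\sigma^i_{j-1})$. If
${}^\vee$ denotes rotation of a matrix by a half turn, then
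$\sigma^i_j=\tau^i_j(\varphi(X)^\vee)$. So
$Y=\varphi^{-1}(\varphi(X)^\vee)$, and we obtain

\begin{theorem}\label{thm:invol}
The subtraction-free map $X\mapsto Y$ is a birational involution.
\end{theorem}

\subsection{The two tableaux}

Let $\Lambda$ be the matrix with ones just above the diagonal and zeros
elsewhere. For a vector $z$ with nonzero entries put
$H(z)=(\diag(1/z)-\Lambda)^{-1}$; its $(i,j)$ entry is $z_i\cdots z_j$
for $i\le j$. For $z=(z_i,\ldots,z_n)$, let $H_i(z)$ be the $n\times n$
block diagonal matrix $\diag(1_{i-1},H(z))$. Write $x^i$ for the $i$-th
row of $X$, and let $\ell=\min\{m,n\}$.

\begin{theorem}
The equation
\begin{equation}\label{eq:U}
H(x^m)\cdots H(x^1)=H_\ell(u^\ell)\cdots H_1(u^1)
\end{equation}
has a unique solution $U=(u^i_j)_{i\le j}$ with nonzero entries in
$\BK(x)$. Let $V=(v^i_j)_{i\le j}$ be the solution for the transpose of
$X$. For $i\le\ell$, and for $i\le j\le n$ and $i\le j\le m$
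respectively, one has
\begin{equation}\label{eq:UV}
\prod_{\alpha\le i,\ \alpha\le\beta\le j}u^\alpha_\beta
=\sigma^i_{n-j+i},\qquad
\prod_{\alpha\le i,\ \alpha\le\beta\le j}v^\alpha_\beta
=\sigma^{m-j+i}_i .
\end{equation}
Hence the entries of $(U,V)$ and those of $Y$ are Laurent monomials in
each other, and $X$ is recovered from $(U,V)$ by applying the involution
of Theorem~\ref{thm:invol} to $Y$.
\end{theorem}
\proof
For two vectors $a,b$ with subtraction-free entries, solve
$a_jh_j-b_jh_{j-1}=1$ with the initial condition $h_0=0$. Put
$a'_1=a_1b_1$, and define $a'_j,b'_j$ for $j\ge2$ by the right-hand
sides of \eqref{eq:r}. These are subtraction-free. They satisfy
$b'_2=a_1+b_2$, as well as $a'_jb'_j=a_jb_j$ and
$a'_j+b'_{j+1}=a_j+b_{j+1}$ for $j\ge2$. On inverting both sides, one
sees that these equations say
$$
H(1/b)\,H(1/a)=H_2(1/b')\,H_1(1/a').
$$
Apply this exchange in lower right blocks of decreasing size, each time
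a new factor is multiplied on the right. This produces a solution of
\eqref{eq:U}.

For any solution, take $\tau^i_j$ of both sides of \eqref{eq:U}. On the
right we get the total weight in $U$ of the disjoint families
$(t,t)\to(1,j-i+t)$, $1\le t\le i$. There is one such family, and its
weight is the first product in \eqref{eq:UV}. On the left we get the
total weight in $X$ of the disjoint families $(m,t)\to(1,j-i+t)$. These
paths must run straight up to the vertices $(m-i+t,t)$. The paths
counted by $\sigma^i_{n-j+i}$ must run straight across to the same
vertices. In both cases the forced parts fill the same triangle, so the
two sums are equal. This proves the first formula in \eqref{eq:UV}, and
with it the uniqueness of $U$. The second formula is its transpose.
Together they cover every $\sigma^i_j$, which gives the last assertion.
\qed

\end{document}
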